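\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\title[Invariants of super-groups with integral]
{Invariants of affine algebraic super-groups with integral}
\author{Claude}
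\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic zero, the invariant theory of the single super-group $GL(3|3)$ contains that of all affine algebraic groups. More precisely, every algebra of invariants of a linear representation of an affine algebraic group, reductive or not, is a graded quotient of the algebra of invariants of some representation of $GL(3|3)$. The same holds for every super-group with integral whose cohomology ring has dimension at least three. We also reduce Hilbert's fourteenth problem for super-groups to the classical one: if the invariants are always finitely generated, then the identity component is a product of an ordinary group and super-groups $OSp(1|2m)$. Hilbert's finiteness theorem does hold for invariants with matrix coefficients in a projective module, and this characterizes the super-groups with integral.
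\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and our aim}
We work over an algebraically closed field $k$ of characteristic zero. Invariant theory of ordinary groups is governed by the following contrast.

\begin{theorem}\label{thm:known}
Let $K$ be an affine algebraic group, and let $W$ be a finite-dimensional $K$-module.
\begin{itemize}
\item[(i)] \textup{(Hilbert)} If $K$ is reductive, then $\cO(W)^K$ is finitely generated.
\item[(ii)] \textup{(Nagata \cite{N})} For some unipotent $K$ and some $W$, it is not.
\end{itemize}
\end{theorem}

The reductive groups are those which have an integral. Masuoka, Shibata and Shimada \cite{MSS} proved that an affine algebraic super-group $G$ has an integral exactly when its underlying group $G_{\mathsf{ev}}$ is reductive. They then showed that a strongly free action by such a $G$ on an affine super-scheme $X$ has an affine quotient, represented by $\cO(X)^G$. Thus, as far as free actions go, super-groups with integral behave like reductive groups.

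Geometric invariant theory needs actions which are not free; see \cite{QRT} for recent work in the super context. Here it is known that finiteness can fail. The invariants of the adjoint representation of $GL(m|n)$ form the algebra of super-symmetric polynomials, which is not finitely generated \cite{St}. Zubkov \cite[Example 3.1]{Z} observed that even for a finite super-group, $\cO(X)$ need not be integral over $\cO(X)^G$. The failure in the first example is mild: Musson \cite{Mus} proved that the super-symmetric polynomials satisfy the ascending chain condition on radical ideals, and a Nullstellensatz.

Two questions arise. Which super-groups satisfy Hilbert's theorem? Does the presence of an integral force some weaker finiteness, such as Musson's, on the invariants of all representations? Our aim is to answer them.

\subsection{Basics on super-symmetry}
A super-vector space is written $V=V_0\oplus V_1$, and $\Pi V$ is its parity shift. Symmetric algebras are formed with the usual sign rule. For $V$ finite-dimensional we put
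\[
\cO(V)=\Sym(V^*)=\cO(V_0)\otimes\wedge(V_1^*).
\]
Throughout, $G$ is an affine algebraic super-group, $F=G_{\mathsf{ev}}$, and $\fg=\fg_0\oplus\fg_1$ is the Lie super-algebra of $G$. A \emph{representation} is a finite-dimensional $G$-super-module. Invariants may be even or odd, and reductive groups may be disconnected. By $OSp(1|2m)$ we mean the connected super-group, whose underlying group is $Sp(2m)$.

Let $k[\fg_1]$ be the ordinary, commutative algebra of polynomial functions on the vector space $\fg_1$. If $G$ has an integral, we set
\[
d(G)=\text{the Krull dimension of }k[\fg_1]^F .
\]
The algebra $k[\fg_1]^F$ is the cohomology ring of $G$ \cite{BKN}. For $GL(m|n)$ and $OSp(m|2n)$, the number $d(G)$ equals $\min(m,n)$ and $\min(\lfloor m/2\rfloor,n)$, respectively. For $Q(n)$ and for the odd additive super-group $\mathbb{G}_a^{0|n}$ it equals $n$.

\subsection{The main result}
We say that $G$ has the \emph{Hilbert property} if $\cO(V)^G$ is finitely generated for every representation $V$.

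\begin{theorem}\label{thm:summary}
Let $G$ be an affine algebraic super-group.
\begin{itemize}
\item[(I)] \textup{(Theorem \ref{thm:universal})} Suppose that $G$ has an integral and $d(G)\ge3$. Then for every affine algebraic group $K$ and every finite-dimensional $K$-module $W$, there are a representation $V$ of $G$ and a surjection of graded algebras
\[
\cO(V)^G\longrightarrow\cO(W)^K .
\]
\item[(II)] \textup{(Theorem \ref{thm:H14})} $G$ has the Hilbert property if and only if
\begin{equation}\label{eq:product}
G^\circ\simeq K\times OSp(1|2m_1)\times\dots\times OSp(1|2m_r),\qquad r\ge0,
\end{equation}
where $K$ is an ordinary group which has the Hilbert property.
\item[(III)] \textup{(Theorem \ref{thm:matrix})} $G$ has an integral if and only if it has a representation $P\ne0$ such that $(\End(P)\otimes\cO(X))^G$ is finitely generated for every affine algebraic $G$-super-scheme $X$.
\end{itemize}
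\end{theorem}

Part (I) is the principal result. It applies to $GL(3|3)$, $Q(3)$ and $OSp(6|6)$, and even to the finite abelian super-group $\mathbb{G}_a^{0|3}$. Every linear counterexample to Hilbert's fourteenth problem thus occurs in the invariant theory of each of them. In particular, Musson's chain condition fails for general representations (Corollary \ref{cor:spectrum}).

\subsection{Our method}
For (I), we encode $K$ as the monodromy of a vector bundle on a nodal plane curve. By Beilinson's theorem \cite{B} the bundle is represented by a complex of sums of positive line bundles on $\PP^2$. We turn that complex into a representation of $G$ by a multiplicative variant of the Bernstein--Gelfand--Gelfand correspondence \cite{BGG}. The integral is what allows us to lift sections to invariants.

For (II), we use a transfer from $F$ to $G$. It comes from the Frobenius extension $U(\fg)\supset U(\fg_0)$ of Bell and Farnsteiner \cite{BF}, which was used in \cite{SZ} and \cite{MSS} to construct the integral. The transfer shows that, modulo nilpotents, the $G$-invariants contain an ideal of the $F$-invariants. This leads to a form of the Djokovi\'c--Hochschild theorem \cite{DH} in which $F$ is not assumed to be reductive. The finiteness in (III) is an adaptation of Hilbert's own argument.

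\subsection{The core of the paper}
Section \ref{sec:finite} proves (III) and (II). It also gives a criterion for an individual representation, in terms of null cones. The core is Section \ref{sec:universal}, whose proof of (I) depends on Section \ref{sec:finite} only through Fact \ref{fact:integral}. It closes with remarks on what is left open, and with an example on vector invariants of $SL(m|n)$.

\section{Finite generation of invariants}\label{sec:finite}

\subsection{Basics on super-groups and super-modules}
We use the equivalence $G\mapsto(F,\fg)$ with Harish-Chandra pairs \cite{Ma}. A $G$-super-module is the same as an $F$-super-module with a compatible $\fg$-action.

\begin{fact}[{\cite[Proposition 3.5, Theorems 3.7 and 3.8]{MSS}}]\label{fact:integral}
The following are equivalent: $G$ has an integral; $F$ is reductive; the category of $G$-super-modules has enough projectives. In this case injectives are projective, and the injective hull of a representation is finite-dimensional.
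\end{fact}

Tensor products with representations preserve injectives and projectives. So $G$ has an integral if and only if it has a non-zero projective representation, and $G$ is linearly reductive if and only if $k$ is projective.

\begin{theorem}[Djokovi\'c--Hochschild \cite{DH}, Weissauer \cite{W}]\label{thm:DH}
A connected $G$ is linearly reductive if and only if it is of the form \eqref{eq:product} with $K$ an ordinary reductive group.
\end{theorem}

\subsection{Invariants with matrix coefficients}
A \emph{$G$-algebra} will mean a finitely generated super-commutative super-algebra $B$ on which $G$ acts. Given a representation $P$, put
\[
\Lambda_P(B)=(\End(P)\otimes B)^G .
\]
This is the super-algebra of endomorphisms of the $G$-equivariant $B$-module $P\otimes B$. We call it \emph{Noetherian} if its left and its right super-ideals satisfy the ascending chain condition.

\begin{theorem}\label{thm:matrix}
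For a representation $P$, the following are equivalent:
\begin{itemize}
\item[(a)] $P$ is projective;
\item[(b)] $\Lambda_P(B)$ is Noetherian for every $G$-algebra $B$;
\item[(c)] $\Lambda_P(B)$ is finitely generated for every $G$-algebra $B$.
\end{itemize}
A non-zero $P$ with these properties exists if and only if $G$ has an integral.
\end{theorem}

\begin{proof}
Assume (a). Let $\mathfrak a$ be a right super-ideal of $\Lambda=\Lambda_P(B)$. Since $B$ is Noetherian, $\mathfrak a(P\otimes B)$ is the sum of the images of finitely many homogeneous $a_1,\dots,a_r\in\mathfrak a$. The equivariant $B$-module $P\otimes B$ is projective, so every homogeneous element of $\mathfrak a$ factors through $(a_1,\dots,a_r)$. Hence $\mathfrak a=\sum_ia_i\Lambda$. Transposition reduces left ideals to right ideals for $P^*$. This proves (b).

If $B$ is the symmetric algebra of a representation, then $\Lambda$ is graded with finite-dimensional components. Its part of positive degree is a finitely generated right ideal, so $\Lambda$ is finitely generated. Every $G$-algebra is a quotient of such a $B$, and $(\End(P)\otimes-)^G$ is exact. This proves (c).

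Assume (b) or (c). Let $\pi:N\to k$ be a surjection of representations. Regard $k[t]=\Sym(k)$ as a $\Sym(N)$-module through $\pi$, and let $B=\Sym(N)\oplus k[t]$, with $k[t]$ an ideal of square zero. With $\Gamma=\End(P)^G$ we have
\[
\Lambda_P(B)=\Lambda_P(\Sym N)\oplus\Gamma[t].
\]
Under either assumption, $\Gamma[t]$ is a finitely generated bimodule over $\Lambda_P(\Sym N)$. This algebra acts through its image $\bigoplus_{j\ge0}\mathfrak a_jt^j$ in $\Gamma[t]$, where the $\mathfrak a_j$ are super-ideals of $\Gamma$. Let $\mathfrak a=\sum_{j>0}\mathfrak a_j$. Then $(\Gamma/\mathfrak a)[t]$ is a finitely generated $\Gamma$-bimodule, which forces $\mathfrak a=\Gamma$.

An element of $\mathfrak a_j$ factors through $P\otimes\Sym^jN\to P$. For $j>0$, the map $\Sym^jN\to k$ is the composite of $\pi$ with the polarization
\begin{equation}\label{eq:polar}
\Sym^jN\to N,\qquad u_1\cdots u_j\mapsto\frac1j\sum_iu_i\prod_{l\ne i}\pi(u_l).
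\end{equation}
Therefore $\mathrm{id}_P$ factors through $P\otimes N\to P$.

Now let $M\to P$ be any surjection of representations. Take as $N$ the inverse image of $k\cdot\mathrm{id}_P$ under $M\otimes P^*\to P\otimes P^*$. Then $P\otimes N\to P$ factors through $M$, and so $M\to P$ splits. This proves (a). The last assertion was noted after Fact \ref{fact:integral}.
\end{proof}

\subsection{The transfer}
Let $\fp=\fg_0\oplus\fp_1$ be a Lie super-subalgebra of $\fg$, and let $y_1,\dots,y_r$ be a basis of a complement of $\fp_1$ in $\fg_1$. For a finite-dimensional $\fp$-super-module $N$ we have
\[
U(\fg)\otimes_{U(\fp)}N=\bigoplus_Iy_I\otimes N,
\]
where $y_I$ runs over the increasing monomials. The filtration by the length of $I$ is $\fp$-stable, with associated graded module $\wedge(\fg_1/\fp_1)\otimes N$. Let
\[
\tau:U(\fg)\otimes_{U(\fp)}N\longrightarrow D_\fp\otimes N,\qquad D_\fp=\wedge^r(\fg_1/\fp_1),
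\]
be the projection onto the top quotient. It is natural in $N$.

\begin{lemma}[cf.~\cite{BF}]\label{lem:top}
The map $\tau$ restricts to a bijection from $(U(\fg)\otimes_{U(\fp)}N)^\fg$ onto $(D_\fp\otimes N)^\fp$.
\end{lemma}

\begin{proof}
The map $\tau$ induces a $\fg$-linear map to $\Hom_{U(\fp)}(U(\fg),D_\fp\otimes N)$. Every non-zero element is moved out of $\operatorname{Ker}\tau$ by some $y_J$, as one sees in the associated graded module. So the induced map is injective, and by counting dimensions it is bijective. Now take $\fg$-invariants.
\end{proof}

Let $x_1,\dots,x_n$ be a basis of $\fg_1$, and put $D=\wedge^n(\fg_1)$. For a representation $V$, let
\[
A(V)\subset\cO(V_0)^F
\]
be the image of $\cO(V)^G$ under restriction to $V_0$. It is the quotient of $\cO(V)^G$ by its nilradical. Define an $F$-equivariant $\cO(V_0)$-linear map
\begin{gather*}
\delta:\cO(V_0)\otimes\wedge^n(V_1^*)\otimes D\longrightarrow\cO(V_0),\\
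\delta(b\otimes x_1\wedge\dots\wedge x_n)(v)=b(v)(x_1v,\dots,x_nv).
\end{gather*}
The image of the $F$-invariants under $\delta$ is an ideal of $\cO(V_0)^F$. We denote it by $\mathfrak c(V)$.

\begin{lemma}\label{lem:conductor}
We have $\mathfrak c(V)\subset A(V)$. If $\mathfrak c(V)\ne0$ and $A(V)$ is Noetherian, then $\cO(V_0)^F$ is a finite $A(V)$-module.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:top} with $\fp=\fg_0$ and $N=D^*$; then $\tau$ is $F$-equivariant. We obtain a $G$-invariant in $U(\fg)\otimes_{U(\fg_0)}D^*$ of the form $z\otimes\omega$, where $\omega\ne0$ and
\[
z=x_1\cdots x_n+(\text{a linear combination of shorter monomials }x_I).
\]
Suppose that $b\otimes x_1\wedge\dots\wedge x_n$ is $F$-invariant. Then $u\otimes\omega\mapsto ub$ defines a $G$-linear map to $\cO(V)$, whence $zb\in\cO(V)^G$.

Grade $\cO(V)$ by the degree in $\wedge(V_1^*)$. Each $x_i$ acts as a sum of two derivations of degrees $1$ and $-1$. At $v\in V_0$, the latter is the contraction with $x_iv$, up to sign. Since $b$ has degree $n$, the restriction of $zb$ to $V_0$ is $\pm\delta(b\otimes x_1\wedge\dots\wedge x_n)$. This proves the inclusion. If $0\ne f\in\mathfrak c(V)$, multiplication by $f$ identifies $\cO(V_0)^F$ with an ideal of $A(V)$, which proves the rest.
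\end{proof}

\subsection{Super-groups split by the even part}
Consider the representation
\[
E=U(\fg)\otimes_{U(\fg_0)}k,
\]
with its $F$-fixed generator $e=1\otimes1$ and its augmentation $\varepsilon:E\to k$. When $F$ is reductive, the hypothesis below says that $F$ is a splitting subgroup in the sense of Serganova and Sherman \cite{SS}, and the conclusion follows at once from Theorem \ref{thm:DH}. We need it for arbitrary $F$.

\begin{prop}\label{prop:split}
Suppose that $E$ contains a $\fg$-invariant $v$ with $\varepsilon(v)\ne0$. Then $G^\circ$ is of the form \eqref{eq:product} for some ordinary group $K$.
\end{prop}

\begin{proof}
We may suppose that $G$ is connected and $\fg_1\ne0$. Let $M\subset\fg_1$ be a simple $F$-submodule. Put $\fp=\fg_0\oplus M$ and $E_\fp=U(\fp)\otimes_{U(\fg_0)}k$. The augmentation of $E$ factors through
\[
E=U(\fg)\otimes_{U(\fp)}E_\fp\longrightarrow U(\fg)\otimes_{U(\fp)}k,
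\]
so this map is non-zero on $\fg$-invariants. By Lemma \ref{lem:top}, the map $(D_\fp\otimes E_\fp)^\fp\to D_\fp^{\,\fp}$ is non-zero. Hence $\fp$ acts trivially on $D_\fp$, and the augmentation $E_\fp\to k$ splits over $\fp$.

The unipotent radical $F_u$ of $F$ acts trivially on $M$. Therefore $(F/F_u,\ \fp/\operatorname{Lie}F_u)$ is a Harish-Chandra pair, and $E_\fp$ is a module over it. This module is projective, being induced from the reductive group $F/F_u$. So is its direct summand $k$, and the pair is linearly reductive. By Theorem \ref{thm:DH} and the simplicity of $M$, it has exactly one ortho-symplectic factor, with odd part $M$. In particular, the bracket maps the ordinary symmetric square $S^2M$ isomorphically onto a factor $\mathfrak{sp}(M)$ of $\fg_0/\operatorname{Lie}F_u$. It follows that the ideal
\[
\fs=[M,M]\oplus M
\]
of $\fp$ is itself isomorphic to some $\mathfrak{osp}(1|2m)$.

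The $\fs$-module $\fp/\fs$ is purely even, and $\fg/\fp$ is purely odd. So $M$, and hence $\fs$, acts by zero on both. Finite-dimensional $\fs$-modules are semisimple, whence $\fg=\fs\times\fg^\fs$, with $\fg^\fs$ the centralizer. In particular $M$ has an $F$-stable complement in $\fg_1$.

As $M$ was arbitrary, $\fg_1$ is a direct sum of simple $F$-modules $M_i$, and $\fg=\mathfrak k\times\prod_i\fs_i$ with $\mathfrak k$ purely even and $\fs_i=[M_i,M_i]\oplus M_i$. The action of $F$ on the $M_i$ gives a homomorphism $F\to\prod_iSp(M_i)$. Its target is simply connected, so the inclusion of $\prod_i[M_i,M_i]$ into $\fg_0$ integrates to a section. The kernel $K$ is then connected, has Lie algebra $\mathfrak k$, and commutes with the section. Thus the pair $(F,\fg)$ is the required product.
\end{proof}

\subsection{Hilbert's fourteenth problem}
We will use a standard remark. If $\cO(V\oplus N^*)^G$ is finitely generated, then its part $(\cO(V)\otimes N)^G$ of degree one in $N$ is a finite $\cO(V)^G$-module. Taking $N=\wedge(V_1^*)$, we see that for an ordinary group, the Hilbert property may be tested on purely even representations.

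\begin{theorem}\label{thm:H14}
\begin{itemize}
\item[(1)] Suppose that $G^\circ$ is not of the form \eqref{eq:product} with $K$ an ordinary group. Then for every representation $V$ which has $E\oplus E^*$ as a direct summand, $\cO(V)^G$ fails to be Noetherian, even modulo its nilradical.
\item[(2)] Suppose that $G^\circ$ is of that form. Then $G$ has the Hilbert property if and only if $K$ does.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Assume that $A(V)$ is Noetherian. Anti-symmetrization gives an $F$-linear isomorphism $\wedge(\fg_1)\simeq E$. Hence there is an $F$-linear map $\rho:V_1\to\fg_1$ with $\rho(xe)=x$ for all $x\in\fg_1$. Then $\wedge^n\rho$ is an $F$-invariant in $\wedge^n(V_1^*)\otimes D$, and $\delta(\wedge^n\rho)$ does not vanish at $e$. By Lemma \ref{lem:conductor}, $\cO(V_0)^F$ is integral over $A(V)$.

The vector $\varepsilon\in E^*\subset V$ is fixed by $G$. Evaluation at $e$, on the summand $E^*$, is an $F$-invariant linear function which does not vanish at $\varepsilon$. It is integral over $A(V)$, so the elements of $A(V)$ cannot all be constant on the line $k\varepsilon$. Thus there are $j>0$ and $h\in\Sym^j(V^*)^G$ with $h(\varepsilon)\ne0$. Restrict $h$ to $E^*$, and apply \eqref{eq:polar} with $\pi=\varepsilon:E\to k$. We obtain $v\in E^G$ with $\varepsilon(v)=h(\varepsilon)\ne0$. By Proposition \ref{prop:split} this contradicts the hypothesis.

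(2) Suppose that $K$ has the Hilbert property. We pass from $\cO(V)^K$ to $\cO(V)^G$ by taking invariants under the ortho-symplectic factors, and then under $G/G^\circ$. These are linearly reductive, so Theorem \ref{thm:matrix} applies with $P=k$.

Conversely, suppose that $G$ has the Hilbert property. A representation $V$ of $G^\circ$ is a direct summand of the restriction of $V'=\operatorname{ind}_{G^\circ}^GV$. By the remark above,
\[
\cO(V')^{G^\circ}=(\cO(V')\otimes\cO(G/G^\circ))^G
\]
is finitely generated, and so is its retract $\cO(V)^{G^\circ}$. Thus $G^\circ$ has the Hilbert property, and so does its quotient $K$.
\end{proof}

The transfer also decides the question for an individual representation, under a mild assumption. The \emph{null cone} of $G$ (resp., of $F$) is the set of common zeros in $V_0$ of the homogeneous elements of positive degree in $A(V)$ (resp., in $\cO(V_0)^F$).

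\begin{prop}\label{prop:null}
Let $G$ have an integral. Suppose that $V_0$ contains a vector $v$ whose $F$-orbit is closed, and such that $\fg_1\to V_1$, $x\mapsto xv$ is injective. Then the following are equivalent:
\begin{itemize}
\item[(a)] $\cO(V)^G$ is finitely generated;
\item[(b)] $A(V)$ is Noetherian;
\item[(c)] The null cones of $G$ and of $F$ coincide.
\end{itemize}
\end{prop}

\begin{proof}
Clearly (a) implies (b). The image of $\delta$ is an $F$-stable ideal whose zero set misses the closed orbit $Fv$. As $F$ is reductive, this ideal contains a non-zero invariant, which lifts to an invariant of the source. So $\mathfrak c(V)\ne0$, and (b) implies (c) by Lemma \ref{lem:conductor}.

Assume (c). Choose finitely many even homogeneous $h_i\in\cO(V)^G$ which cut out the null cone. Then $\cO(V_0)^F$ is finite over $k[h_1,h_2,\dots]$. Moreover, $\cO(V)^F$ has a finite filtration by ideals, whose quotients $(\cO(V_0)\otimes\wedge^jV_1^*)^F$ are finite over $\cO(V_0)^F$. Hence $\cO(V)^F$ and its submodule $\cO(V)^G$ are finite over $k[h_1,h_2,\dots]$.
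\end{proof}

\section{Universality of super-groups with integral}\label{sec:universal}

In this section $G$ has an integral, and we put $R=k[\fg_1]^F$. This is a finitely generated graded algebra with $R^0=k$, which we regard as purely even.

\subsection{Preliminary results}
A \emph{complex} will mean a $\mathbb Z$-graded super-vector space with an odd differential of degree $1$. Signs are governed by the parity alone. An ordinary complex is one in which the parity equals the degree modulo $2$, and its symmetric powers are then the usual ones. In a complex of $G$-super-modules, the differential super-commutes with the action.

Let $\xi_1,\dots,\xi_n\in k[\fg_1]$ be the coordinates dual to $x_1,\dots,x_n$. Let $F$ and $\fg$ act on $\cO(G)$ by right translations, and put
\[
\cK=(k[\fg_1]\otimes\cO(G))^F,\qquad\partial=\sum_i\xi_i\otimes x_i .
\]
We grade $\cK$ by the degree in $k[\fg_1]$, and let $G$ act by left translations. This is a form of the relative Koszul resolution; cf.~\cite{BKN}.

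\begin{lemma}\label{lem:koszul}
\begin{itemize}
\item[(1)] $\cK$ is a super-commutative differential graded algebra on which $G$ acts, and $\cK^G=R$ with zero differential.
\item[(2)] Every $\cK^j$ is an injective representation.
\item[(3)] The unit $k\to\cK$ is a quasi-isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $c\in\cK$ as an $F$-equivariant polynomial map $\fg_1\to\cO(G)$. Then $(\partial^2c)(x)=\frac12[x,x]\,c(x)$. This vanishes by equivariance, since $[[x,x],x]=0$. The rest of (1) is clear.

Let $J$ be the ideal generated by $\cO(G)_1$. The $J$-adic graded algebra of $\cO(G)$ is $\cO(F)\otimes\wedge(\fg_1^*)$, and $x_i$ induces on it the contraction of degree $-1$. Filter $\cK$ by the sum of the degree and the $J$-adic order. The filtration is finite on each $\cK^j$, and the associated graded complex is the Koszul complex $k[\fg_1]\otimes\wedge(\fg_1^*)$. This proves (3), and shows that $\cK^j$ is finite-dimensional. Finally, $\cK^j$ is obtained from an $F$-module by the right adjoint of restriction. It is injective because $F$ is reductive.
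\end{proof}

\begin{lemma}\label{lem:lift}
Let $\varphi:C'\to C$ be a quasi-isomorphism of complexes of $G$-super-modules, both bounded below. Suppose that $C'^{\,j}=0$ for $j>0$, and that all terms other than $C'^{\,0}$ are injective. Then $(C'^{\,0})^G\to H^0(C^G)$ is surjective.
\end{lemma}

\begin{proof}
The mapping cone $M$ is exact and bounded below. Up to parity, its terms are $M^j=C'^{\,j+1}\oplus C^j$, and they are injective for $j\le-2$. By induction from the left, the image of $M^{-2}\to M^{-1}$ is injective. So the surjection from $M^{-1}$ onto the cycles of $M^0=C^0$ splits. Hence an invariant cycle in $C^0$ has the form $\varphi(c')+\partial c$, with $c'$ and $c$ invariant.
\end{proof}

\subsection{From complexes to representations}

\begin{definition}
An \emph{admissible complex} is a free graded $R$-super-module $N$ of finite rank with an $R$-linear differential, which has a homogeneous basis $u_1,\dots,u_l$ such that
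\[
\deg u_i\le0,\qquad\partial u_i\in\sum_{j<i}Ru_j .
\]
\end{definition}

\begin{prop}\label{prop:realize}
For every admissible complex $N$ there are a representation $V$ of $G$ and a surjection of graded super-algebras
\[
\cO(V)^G\longrightarrow\bigoplus_{m\ge0}H^0(\Sym^m_RN).
\]
\end{prop}

\begin{proof}
Let $L=N\otimes_R\cK$, with $G$ acting on the second factor. This is a complex of injective representations, bounded below. The basis of $N$ filters $L$, and the quotients are copies of $\cK$ with the unit placed in degree $\deg u_i\le0$. By Lemma \ref{lem:koszul}, $H^j(L)=0$ for $j>0$. So $L$ is quasi-isomorphic to its subcomplex
\[
L'=(\cdots\to L^{-2}\to L^{-1}\to Z\to0),\qquad Z=\operatorname{Ker}(L^0\to L^1).
\]
Define $V=Z^*$. The inclusion $L'\subset L$ extends to a $G$-equivariant map of differential graded algebras, with components
\[
\varphi_m:\Sym^m(L')\longrightarrow\Sym_R^m(N)\otimes_R\cK .
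\]

We claim that $\varphi_m$ is a quasi-isomorphism. Consider
\[
L'^{\,\otimes m}\longrightarrow L^{\otimes m}\longrightarrow N^{\otimes_Rm}\otimes_R\cK .
\]
The first map is a quasi-isomorphism by the K\"unneth formula. The second respects the filtrations which come from the basis of $N$. On each quotient it is the product map $\cK^{\otimes m}\to\cK$, a quasi-isomorphism by Lemma \ref{lem:koszul}. Since the characteristic is zero, the claim follows on taking coinvariants of the symmetric group.

The complex $\Sym^m(L')$ vanishes in positive degrees, and equals $\Sym^m(V^*)$ in degree zero. Each term of negative degree is a summand of a sum of tensor products with at least one injective factor, and so is injective. The terms of the target of $\varphi_m$ are injective, too, and its invariants form $\Sym^m_R(N)$. Now apply Lemma \ref{lem:lift}.
\end{proof}

\subsection{A sheaf on a plane curve}
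Let $K$ be an affine algebraic group, and let $W$ be a finite-dimensional $K$-module.

We recall that $K(k)$ has a finitely generated dense subgroup. Indeed, choose a finitely generated subgroup which meets every component and whose closure has the largest possible dimension. In characteristic zero, a torus or a one-parameter unipotent subgroup is the closure of a cyclic group, and so lies in that closure by maximality. Such subgroups generate $K^\circ$. Let $\gamma_0=1,\gamma_1,\dots,\gamma_r$ generate a dense subgroup.

In $\PP^2$, choose a line $Y'$ and a smooth curve $Y''$ of degree $r+1$ which meet transversally at $y_0,\dots,y_r$. On $Y=Y'\cup Y''$ we use the familiar construction of a flat bundle by gluing. Take the trivial bundles with fibre $W^*$ on $Y'$ and on $Y''$, and identify their fibres at $y_j$ through $\gamma_j$. Let $\cF$ be the resulting vector bundle on $Y$, regarded as a coherent sheaf on $\PP^2$. Its fibre at $y_0$ is $W^*$.

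\begin{lemma}\label{lem:monodromy}
Let $m\ge1$. Let $\pi:T\to\PP^2$ be a finite surjective morphism from an integral surface, and let $\zeta\in\pi^{-1}(y_0)$. Then the image of the evaluation at $\zeta$,
\[
H^0(T,\pi^*\Sym^m\cF)\longrightarrow\Sym^m(W^*),
\]
is $\Sym^m(W^*)^K$.
\end{lemma}

\begin{proof}
The sheaf $\Sym^m\cF$ is obtained by the same gluing from $\Sym^m(W^*)$. An invariant vector therefore defines a section which is constant on $Y'$ and on $Y''$, and which we can pull back.

Conversely, $\pi^{-1}(Y')$ and $\pi^{-1}(Y'')$ are connected. Indeed, their inverse images in the normalization of $T$ support effective ample divisors; see \cite[III, Corollary 7.9]{H}. So on these two projective curves, taken with reduced structure, a section is given by constant vectors $w'$ and $w''$. There is a point over each $y_j$, whence $w''=\gamma_jw'$ for all $j$. Thus $w'=w''$ is fixed by a dense subgroup of $K$.
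\end{proof}

By Beilinson's theorem \cite{B}, every object of the bounded derived category of coherent sheaves on $\PP^2$ is isomorphic to a bounded complex whose terms are finite direct sums of $\cO(1)$, $\cO(2)$ and $\cO(3)$. Choose such a complex $\cN$ which represents $\cF$. To avoid confusion with other gradings, we call the cohomological degree in $\cN$ the \emph{position}.

Locally, $\cN$ is the direct sum of a contractible complex and a free resolution of $\cF$. Consequently, for every morphism $\pi$ to $\PP^2$, the complex $\pi^*\Sym^m\cN$ is exact in positive positions, and
\begin{equation}\label{eq:H0}
\mathscr H^0(\pi^*\Sym^m\cN)=\pi^*\Sym^m\cF .
\end{equation}
These identifications are compatible with products and with further pull-backs.

\begin{lemma}\label{lem:cycle}
For $m\ge1$, every global section of $\Sym^m\cF$ is represented by a global section of $(\Sym^m\cN)^0$ which is killed by the differential.
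\end{lemma}

\begin{proof}
Outside $Y$ the complex $\cN$ is locally contractible, and hence so is $\Sym^m\cN$. Thus the cohomology sheaves $\mathscr H^q$ of $\Sym^m\cN$ are supported on a curve, and $H^p(\PP^2,\mathscr H^q)=0$ for $p\ge2$. The hypercohomology spectral sequence therefore degenerates at $E_2$, and
\[
\mathbb H^0(\PP^2,\Sym^m\cN)\longrightarrow H^0(\PP^2,\Sym^m\cF)
\]
is surjective. On the other hand, the terms of $\Sym^m\cN$ are sums of sheaves $\cO(a)$ with $a>0$, which have no higher cohomology. So the hypercohomology is computed by the complex of global sections.
\end{proof}

\subsection{The universality theorem}

\begin{theorem}\label{thm:universal}
Let $G$ be an affine algebraic super-group with integral such that $d(G)\ge3$. For every affine algebraic group $K$ and every finite-dimensional $K$-module $W$, there are a representation $V$ of $G$ and a surjection of graded algebras $\cO(V)^G\to\cO(W)^K$.
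\end{theorem}

\begin{proof}
Let $\cF$ and $\cN$ be as above. Choose a homogeneous system of parameters $z_0,\dots,z_s$ of $R$; we have $s\ge2$. After taking powers, we may suppose that the $z_i$ have a common degree $q$, and that $\cN^p=0$ for $p>q$. Choose a homogeneous prime $\mathfrak q\supset(z_3,\dots,z_s)$ with $\dim R/\mathfrak q=3$. Then $R/\mathfrak q$ is a finite extension of the polynomial algebra $S=k[z_0,z_1,z_2]$. We obtain a finite surjective morphism
\[
\pi:T=\operatorname{Proj}(R/\mathfrak q)\longrightarrow\operatorname{Proj}S=\PP^2 .
\]

\emph{The admissible complex.}
Let $N$ be the free $R$-module with one basis element for each summand $\cO(a)$ of each $\cN^p$. We give this element position $p$, parity $p$, and degree $p-qa$. The differential of $\cN$ is a matrix of forms in $z_0,z_1,z_2$, and we use the same matrix for $N$. An entry from $\cO(a)$ to $\cO(a')$ lies in $R^{q(a'-a)}$, so the differential has degree $1$. We have $p-qa\le0$, because $a\ge1$ and $p\le q$. Ordering the basis by decreasing position, we see that $N$ is admissible.

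By Proposition \ref{prop:realize} it suffices to construct a map of graded algebras
\[
\Phi:\bigoplus_{m\ge0}H^0(\Sym_R^mN)\longrightarrow\cO(W)
\]
whose image is $\cO(W)^K$.

\emph{The map $\Phi$.}
Choose a $k$-point of $\operatorname{Spec}(R/\mathfrak q)$ lying over a non-zero vector which represents $y_0$. It determines a point $\zeta\in\pi^{-1}(y_0)$ and an algebra map $R\to k$. The complex $N\otimes_Rk$, graded by position, is the fibre $\cN|_{y_0}$. By \eqref{eq:H0}, the cohomology algebra of $\Sym(\cN|_{y_0})$ is concentrated in positions $\le0$, and its part of position $0$ is $\Sym(W^*)=\cO(W)$. The negative positions form an ideal. Let $\Phi$ be the map induced by $\Sym_R(N)\to\Sym(\cN|_{y_0})$, followed by the quotient by this ideal. It is a map of graded algebras, and is the identity of $k$ for $m=0$. Let now $m\ge1$.

\emph{The image consists of invariants.}
Let $c$ be a cycle of degree $0$ in $\Sym_R^mN$. Its components with respect to position are cycles, and only the component $c_0$ of position $0$ contributes to $\Phi(c)$. The coefficient of $c_0$ at the basis element attached to a summand $\cO(a)$ of $(\Sym^m\cN)^0$ lies in $R^{qa}$. It thus defines a section of $\pi^*\cO(a)$ on $T$. Hence $c_0$ defines a global section of $(\pi^*\Sym^m\cN)^0$ which is killed by the differential. By \eqref{eq:H0} we obtain a section of $\pi^*\Sym^m\cF$, whose value at $\zeta$ is $\Phi(c)$. This value is $K$-invariant by Lemma \ref{lem:monodromy}.

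\emph{Every invariant lies in the image.}
A vector $w\in\Sym^m(W^*)^K$ is the value at $y_0$ of a section of $\Sym^m\cF$. By Lemma \ref{lem:cycle} this section is represented by a cycle in $H^0(\PP^2,(\Sym^m\cN)^0)$. The coefficients of that cycle are forms in $z_0,z_1,z_2$. Read in $R$, they give a cycle $c$ of position $0$ and degree $0$ in $\Sym^m_RN$, and $\Phi(c)=w$.
\end{proof}

\begin{corollary}\label{cor:spectrum}
Let $k=\mathbb C$, and let $G$ be as in Theorem \ref{thm:universal}, for example $GL(m|n)$ with $m,n\ge3$. Then $G$ has a representation $V$ such that $\cO(V)^G$ does not satisfy the ascending chain condition on radical ideals.
\end{corollary}

\begin{proof}
The chain condition passes to quotients, so it suffices to find an algebra $B=\cO(W)^K$ for which it fails. By Mukai \cite{Muk}, there is a linear action of $K=\mathbb G_a^6$ on $W=\mathbb C^{18}$ such that $B$ is the total coordinate ring of the blow-up of $\PP^2$ at nine very general points. This surface has infinitely many $(-1)$-curves $C$.

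Let $B_+$ be the sum of the components of $B$ of non-zero divisor class. If the chain condition held, $B_+$ would be the radical of an ideal generated by finitely many homogeneous $f_i\in B_+$. Let $s_C$ be the section which defines $C$, so that some $s_C^{\,l}$ lies in that ideal. The component of class $lC$ is one-dimensional, and hence some $f_i$ divides $s_C^{\,l}$. Then the divisor of $f_i$ is a positive multiple of $C$. This can happen only for finitely many $C$.
\end{proof}

\subsection{Remarks and an example}

\begin{rem}
Let $P\ne0$ be a projective representation. Then $\cO(V)^G$ is a super-central subalgebra of $\Lambda_P(\cO(V))$, which is finitely generated and Noetherian by Theorem \ref{thm:matrix}. So every algebra $\cO(W)^K$ is a quotient of a super-central subalgebra of one of these well-behaved algebras. This suggests that, for actions which are not free, it is $\Lambda_P$ that should take over the role played by the invariants in \cite[Theorem 1.2]{MSS}.
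\end{rem}

\begin{rem}
Theorem \ref{thm:H14} shows that some hypothesis on $G$ is needed in Theorem \ref{thm:universal}. We do not claim that $d(G)\ge3$ is the optimal one; for instance, we have not decided whether the conclusion holds for $GL(m|1)$ with $m$ large. Also, Theorem \ref{thm:H14} does not address which ordinary groups have the Hilbert property.
\end{rem}

Finally, Proposition \ref{prop:null} detects the failure of finite generation for quite small representations. The invariants in the next example were studied by Sergeev \cite{Se}.

\begin{example}
Let $G=SL(m|n)$ with $m,n\ge1$. Let $U$ be the defining representation, with even basis $e_1,\dots,e_m$ and odd basis $f_1,\dots,f_n$. Put
\[
V=U^m\oplus(U^*)^m\oplus(\Pi U^*)^n,\qquad V_0=U_0^m\oplus(U_0^*)^m\oplus(U_1^*)^n .
\]
The vector $(e_1,\dots,e_m;\,e_1^*,\dots,e_m^*;\,0)$ satisfies the hypothesis of Proposition \ref{prop:null}. Let $x\in\fg_1$ send $f_1$ to $e_1$ and kill the other basis vectors. Consider the line
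\[
v_t=(te_1,e_2,\dots,e_m;\ 0;\ tf_1^*,f_2^*,\dots,f_n^*),\qquad t\in k .
\]
We have $xv_t=0$, and $dv_t/dt\in xV_1$. Given $h\in\cO(V)^G$, evaluate at $v_t$ the component of degree one in $\wedge(V_1^*)$ of the equation $xh=0$. Since the contraction with $xv_t$ vanishes, we find that $h(v_t)$ is independent of $t$.

A diagonal one-parameter subgroup of $F$ contracts $v_0$ to zero. Hence $v_1$ lies in the null cone of $G$. It does not lie in the null cone of $F$, because the product of the determinants on $U_0^m$ and on $(U_1^*)^n$ is an $F$-invariant which does not vanish at $v_1$. Therefore $\cO(V)^G$ is not finitely generated.
\end{example}

\end{document}
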